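# Wall-crossing and the three filtrations of the tope space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaw and Yuen proved that the dual Varchenko–Gelfand, Quillen and Kalinin filtrations of the mod 2 tope space of an oriented matroid coincide. We give a short proof from the definitions. A deletion–contraction induction shows that only one filtration satisfies two simple axioms, and each of the three visibly satisfies them. The proof uses no Orlik–Solomon algebra, no Betti numbers and no dimension count. We also recover Shaw and Yuen's comparison of the associated maps and their integral cosheaf filtration.

## 1. Introduction

Let $M$ be an oriented matroid on a finite set $E$, with set of topes $\mathcal T(M)$. The vector space $\mathbb F_2\mathcal T(M)$ has three decreasing filtrations, recalled in §2: the reduction $\overline P_\bullet$ of the integral dual Varchenko–Gelfand filtration, the Quillen filtration $Q_\bullet$, and the Kalinin filtration $K_\bullet$.

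**Theorem A** (Shaw–Yuen [SY]). *For every oriented matroid $M$ and every $p\ge0$,*
$$\overline P_p(M)=Q_p(M)=K_p(M).$$

### Previous work

The only proof we know for arbitrary oriented matroids is that of [SY]. It has three parts.

1. The inclusion $Q_p\subseteq\overline P_p$ is proved by an induction that reduces affine subspaces to coordinate subspaces.
2. The inclusion $\overline P_p\subseteq K_p$ is proved by quoting the spanning theorem of Varchenko and Gelfand [VG], constructing Salvetti chains along each flag of flats, and computing their boundaries.
3. Equality follows from a dimension count. This uses Zaslavsky's theorem, the cohomology of the Salvetti complex [GR, BZ], the degeneration of Kalinin's spectral sequence, and the computation of $Q_p/Q_{p+1}$ in [RS, RRS2].

For realizable $M$, Proudfoot's computation of equivariant cohomology [Pr] gives a cohomological counterpart of $\overline P=K$. It relies on the Orlik–Solomon theorem and Borel localization. Analogues for circle actions appear in [Mo, DPW].

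### What is new

We replace this argument by a characterization. For $S\subseteq E$, restriction of topes gives a linear map $\gamma\mapsto\gamma|_S$. For a non-loop $a$, a tope $U$ of the contraction $M/a$ is a wall between two topes $U^+$ and $U^-$ of $M$. Define the linear *wall-crossing map* by
$$j_aU=U^+-U^-.$$

**Theorem 1.** *Let $R$ be a commutative ring. Suppose that submodules $G_p(M)\subseteq R\mathcal T(M)$ are given for all $M$ and all $p\geq0$, with $G_0(M)=R\mathcal T(M)$. Suppose that for $p\ge1$:*

- **(V)** *$\gamma|_S=0$ whenever $\gamma\in G_p(M)$ and $|S|<p$;*
- **(W)** *$j_aG_{p-1}(M/a)\subseteq G_p(M)$ for every non-loop $a$.*

*Then $G_\bullet$ is the dual Varchenko–Gelfand filtration over $R$.*

For the Kalinin filtration, (V) holds because the Salvetti complex of $M|S$ has dimension less than $p$. Axiom (W) holds because $j_a$ extends to an equivariant chain map that is null-homotopic.

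The new contribution is this route to Theorem A. It removes part 3 above, with all its inputs, and it removes the induction of part 1 and the flag computation of part 2. The spanning theorem is proved in a few lines instead of being quoted. The whole proof occupies §§3–4 and assumes only elementary properties of covectors and the definitions of the three filtrations. Section 5 derives the other two main theorems of [SY].

Some ingredients are classical. Proposition 3 is the spanning theorem of [VG]; see also [De]. Deletion–contraction is a standard method in this subject; see [Co], or [CL] for a recent homotopical version. Lemma 4 is the usual descent argument of Smith theory, and the homotopy in Lemma 5 is modelled on half of Leray's tube around a hyperplane.

## 2. Definitions

We follow [BLSWZ]. For a covector $X$, let $X^0$ be its zero set, which is a flat, and let $-X$ be the opposite covector. Write $X\circ Y$ for composition and $Y\gtrdot X$ if $Y$ covers $X$.

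Topes are the maximal covectors. We allow loops, so that we may contract freely. A loop is a coordinate where every covector vanishes, and it affects none of the three filtrations.

The covectors of $M|S$ are the restrictions of those of $M$, and restriction maps $\mathcal T(M)$ onto $\mathcal T(M|S)$. We write $M\setminus e=M|(E-e)$. We identify covectors of $M/a$ with covectors of $M$ vanishing at $a$, and flats of $M/a$ with flats of $M$ containing $a$. Deletion and contraction commute.

### The dual Varchenko–Gelfand filtration

For $S\subseteq E$, let $h_S(T)=1$ if the tope $T$ is positive on all of $S$, and $h_S(T)=0$ otherwise. These are the monomials in the Heaviside functions $h_e$. Extend them linearly, and set
$$P_p(M;R)=\{\gamma\in R\mathcal T(M): h_S(\gamma)=0\text{ whenever }|S|<p\}.$$
By definition, $\overline P_p(M)$ is the image of $P_p(M;\mathbb Z)$ in $\mathbb F_2\mathcal T(M)$.

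The $h_{S'}$ with $S'\subseteq S$ span all functions on $\mathcal T(M|S)$. Hence **axiom (V) says exactly that $G_p(M)\subseteq P_p(M;R)$.**

We collect the $h_S$ in a generating function. Put $\Lambda=R[x_e:e\in E]/(x_e^2:e\in E)$ and $x_S=\prod_{e\in S}x_e$. Define a linear map $\Phi:R\mathcal T(M)\to\Lambda$ by
$$\Phi(T)=\prod_{e:\,T_e=+}(1+x_e),\qquad\text{so that}\qquad \Phi(\gamma)=\sum_S h_S(\gamma)\,x_S.$$
Then $\gamma\in P_p$ if and only if $\Phi(\gamma)$ has no terms of degree less than $p$.

### The Quillen filtration

Let $\mathcal F=(F_0\subsetneq\dots\subsetneq F_d=E)$ be a complete flag of flats, so that $F_0$ is the set of loops. Its *blocks* are $D_i=F_i\setminus F_{i-1}$. Let $V_{\mathcal F}$ be the group of sign changes on unions of blocks.

Write $T\setminus F$ for $T$ with its coordinates in $F$ set to zero. Let $\mathcal T_{\mathcal F}$ be the set of topes $T$ for which every $T\setminus F_i$ is a covector.

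This set is an affine space over $V_{\mathcal F}$ [RRS1]. Indeed, the sign change on $F_i$ fixes $T\setminus F_k$ for $k\ge i$, and sends it to the covector $(T\setminus F_i)\circ(-(T\setminus F_k))$ for $k<i$. The action is transitive because each minor $(M|F_i)/F_{i-1}$ has rank one.

The space $Q_p(M)$ is the sum, over all $\mathcal F$, of the $p$-th powers of the augmentation ideals of $\mathbb F_2\mathcal T_{\mathcal F}$. Explicitly, it is spanned by the elements
$$(1+g_1)\cdots(1+g_p)\,T,\qquad T\in\mathcal T_{\mathcal F},\quad g_1,\dots,g_p\in V_{\mathcal F}. \tag{1}$$
We have $Q_0=\mathbb F_2\mathcal T(M)$, since every tope lies in a maximal chain of covectors.

### The Kalinin filtration

The Salvetti complex $\operatorname{Sal}_M$ is a regular CW complex [Sa, BZ]. It has a cell $[X,T]$ of dimension $\operatorname{rk}X^0$ for each covector $X$ and tope $T$, with the identification
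$$[X,T]=[X,T']\iff T\text{ and }T'\text{ agree on }X^0.$$
The faces of $[X,T]$ are the cells $[Y,T]$ with $Y\ge X$. On the mod 2 cellular chain complex $C_\bullet(M)$, the boundary and the conjugation are
$$\partial[X,T]=\sum_{Y\gtrdot X}[Y,T],\qquad c[X,T]=[X,-T].$$
We identify the vertex $[T,T]$ with $T$, so $C_0(M)=\mathbb F_2\mathcal T(M)$. The involution $c$ fixes every vertex and moves every other cell. Put $N=1+c$. Then $N^2=0$, and $N$ vanishes on $C_0(M)$.

A *$p$-ladder* for $\gamma\in C_0(M)$ is a sequence of chains $\beta_i\in C_i(M)$, for $1\le i\le p$, such that
$$\partial\beta_1=\gamma,\qquad \partial\beta_i=N\beta_{i-1}\quad(2\le i\le p).$$
Its *top* is $N\beta_p$, which is a $c$-invariant cycle. The $0$-ladder is empty and has top $\gamma$.

The filtration given by Kalinin's spectral sequence [Ka] is, in its usual chain-level form ([DIK]; [SY, §3.2]),
$$K_p(M)=\{\gamma\in C_0(M):\gamma\text{ has a }p\text{-ladder}\}.$$

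## 3. Proof of Theorem 1

Let $a$ be a non-loop, and let $A$ be its parallel class in the underlying matroid. There is a sign vector $\alpha\in\{+,-\}^A$ with $\alpha_a=+$ such that every covector restricts on $A$ to $0$, $\alpha$ or $-\alpha$.

A tope $U$ of $M/a$ vanishes exactly on $A$ and on the loops of $M$. Composing it with two opposite topes of $M$ fills in $\pm\alpha$ on $A$. This gives the two topes $U^\pm$ above $U$, labelled by their sign at $a$.

**Lemma 2.**

1. *The map $j_a$ commutes with deletion of any $e\ne a$.*
2. *If $\gamma\neq0$ and $\gamma|_{E-e}=0$, then $e$ is not a loop and $\gamma$ is in the image of $j_e$.*
3. *For $p\ge1$, we have $j_a\eta\in P_p(M;R)$ if and only if $\eta\in P_{p-1}(M/a;R)$.*

*Proof.* (1) The restriction $U^\pm|_{E-e}$ is a tope above $U|_{E-e}$ with sign $\pm$ at $a$.

(2) The kernel of deletion is spanned by differences of topes that differ only at $e$. By the elimination axiom, two such topes are $U^+$ and $U^-$ for a tope $U$ of $M/e$.

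(3) From the definitions,
$$\Phi(j_a\eta)=\Big(\prod_{\alpha_e=+}(1+x_e)-\prod_{\alpha_e=-}(1+x_e)\Big)\,\Phi(\eta). \tag{2}$$
The first factor has no constant term, contains $x_a$ with coefficient $1$, and shares no variable with $\Phi(\eta)$. So it raises the lowest degree by exactly one. ∎

A *$p$-cube* of $M$ is an element $j_{a_1}\cdots j_{a_p}U$, where $a_1,\dots,a_p$ are independent and $U$ is a tope of $M/\{a_1,\dots,a_p\}$. By Lemma 2(3), every $p$-cube lies in $P_p(M;R)$.

Every $p$-cube of $M\setminus e$ lifts to a $p$-cube of $M$. To see this, extend $U$ to a tope of $M/\{a_1,\dots,a_p\}$ and apply Lemma 2(1).

**Proposition 3.** *The $p$-cubes span $P_p(M;R)$.*

*Proof.* Induct on $|E|$. The cases $p=0$ and $E=\emptyset$ are trivial. Otherwise take $\gamma\in P_p(M;R)$ and $e\in E$.

The restriction $\gamma|_{E-e}$ lies in $P_p(M\setminus e;R)$, so by induction it is a combination of $p$-cubes. Lifting these cubes and subtracting, we may assume $\gamma|_{E-e}=0$.

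By Lemma 2, either $\gamma=0$ or $\gamma=j_e\eta$ with $\eta\in P_{p-1}(M/e;R)$. By induction $\eta$ is a combination of $(p-1)$-cubes, so $\gamma$ is a combination of $p$-cubes. ∎

*Proof of Theorem 1.* Axiom (V) gives $G_p\subseteq P_p$. By (W), $G_p$ contains every $p$-cube, so $P_p\subseteq G_p$. ∎

## 4. Proof of Theorem A

We check (V) and (W) for each of the three filtrations, with $R=\mathbb F_2$.

### The filtration $\overline P$

Both axioms hold for $P_\bullet(\,\cdot\,;\mathbb Z)$: (V) by definition and (W) by Lemma 2(3). Both survive reduction mod 2.

### The filtration $Q$

**(V).** Let $g\in V_{\mathcal F}$ change the signs on a union of blocks $D$, and put $\ell_g=\sum_{e\in D}x_e$. Since $(1+x_e)^2=1$ mod 2, applying $g$ multiplies $\Phi$ by $\prod_{e\in D}(1+x_e)$. Therefore
$$\Phi\big((1+g_1)\cdots(1+g_p)T\big)=\ell_{g_1}\cdots\ell_{g_p}+(\text{terms of degree}>p). \tag{3}$$
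So $Q_p(M)\subseteq P_p(M;\mathbb F_2)$.

**(W).** Take a generator $(1+g_1)\cdots(1+g_{p-1})U$ of $Q_{p-1}(M/a)$, belonging to a complete flag $\mathcal F$ of $M/a$. Prepending the set of loops of $M$ gives a complete flag $\mathcal F'$ of $M$ with one new block, $A$. Clearly $U^+\in\mathcal T_{\mathcal F'}$. If $g_A$ is the sign change on $A$, then
$$j_a\big((1+g_1)\cdots(1+g_{p-1})U\big)=(1+g_A)(1+g_1)\cdots(1+g_{p-1})U^+\in Q_p(M).$$

### The filtration $K$

**Lemma 4.** *If $\gamma$ has a $p$-ladder with top $0$, then $\gamma=0$.*

*Proof.* The case $p=0$ is trivial, so let $p\ge1$. Since $c$ permutes the $p$-cells freely and $N\beta_p=0$, we have $\beta_p=N\xi$ for some $\xi$. If $p=1$, then $\gamma=N\partial\xi=0$. If $p>1$, then
$$\beta_1,\ \dots,\ \beta_{p-2},\ \beta_{p-1}+\partial\xi$$
is a $(p-1)$-ladder for $\gamma$ with top $N\beta_{p-1}+\partial\beta_p=0$. Conclude by induction. ∎

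**(V).** The map of face posets $[X,T]\mapsto[X|_S,T|_S]$ preserves order, commutes with $c$, and does not raise dimension. On barycentric subdivisions it therefore defines an equivariant map $\operatorname{Sal}_M\to\operatorname{Sal}_{M|S}$ that is cellular for the original cell structures.

This map sends a $p$-ladder for $\gamma$ to a $p$-ladder for $\gamma|_S$. If $|S|<p$, then $\operatorname{Sal}_{M|S}$ has no $p$-cells, so the image ladder has top $0$. By Lemma 4, $\gamma|_S=0$.

**Lemma 5.** *Define $s:C_i(M/a)\to C_{i+1}(M)$ by $s[X,U]=[X,U^+]$. Then $J=\partial s+s\partial$ commutes with $\partial$ and with $c$, and equals $j_a$ in degree $0$.*

*Proof.* The map $s$ is well defined because $U|_{X^0}$ determines $U^+|_{X^0}$. We have $\partial J=\partial s\partial=J\partial$.

In $\partial s[X,U]$, the terms $[Y,U^+]$ with $Y_a=0$ are exactly the terms of $s\partial[X,U]$. Hence
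$$J[X,U]=\sum_{Y\gtrdot X,\ Y_a\ne0}[Y,U^+].$$
For $X=U$ this is $U^++U^-$.

If $Y_a\neq0$, then $Y^0$ is disjoint from $A$. The topes $-(U^+)$ and $(-U)^+$ differ only on $A$, so $[Y,-(U^+)]=[Y,(-U)^+]$. Thus $cJ=Jc$. ∎

**(W).** Let $\beta_1,\dots,\beta_{p-1}$ be a ladder for $\eta\in K_{p-1}(M/a)$, with top $z$. By Lemma 5, $J\beta_1,\dots,J\beta_{p-1}$ is a ladder for $j_a\eta$ with top $Jz$. Since $z$ is a cycle, $Jz=\partial(sz)$. Therefore
$$J\beta_1,\ \dots,\ J\beta_{p-1},\ sz \tag{4}$$
is a $p$-ladder for $j_a\eta$.

By Theorem 1, all three filtrations equal $P_\bullet(M;\mathbb F_2)$. **This proves Theorem A.** ∎

## 5. The associated maps and the cosheaf filtration

We now derive the other two main theorems of [SY]. As there, $M$ is loopless from here on. Everything is expressed through the *symbol*
$$\sigma_p(\gamma)=\sum_{|S|=p}h_S(\gamma)\,x_S,\qquad\gamma\in P_p(M;R),$$
which is the degree $p$ part of $\Phi(\gamma)$.

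### The image of the symbol

Give $\Lambda$ the bilinear form for which the $x_S$ are orthonormal. For a signed circuit $C$ with support $\underline C$, put
$$\delta C=\sum_{e\in\underline C}C_e\,x_{\underline C-e}.$$
Let $\mathcal A_p(M;R)$ consist of the homogeneous elements of degree $p$ orthogonal to the ideal generated by all $\delta C$. This is the dual of the degree $p$ part of the Cordovil algebra. Over $\mathbb F_2$, the ring $\Lambda$ is the exterior algebra, and $\mathcal A_p$ is the dual Orlik–Solomon space $\mathrm{OS}_p$.

The next statement is the dual form of a known presentation [GR, Co, DPW]. The induction of §3 proves it too.

**Proposition 6.** *The following sequence is exact:*
$$0\to P_{p+1}(M;R)\to P_p(M;R)\xrightarrow{\ \sigma_p\ }\mathcal A_p(M;R)\to0.$$

*Proof.* The kernel of $\sigma_p$ is $P_{p+1}$ by definition.

*The image lies in $\mathcal A_p$.* By orthogonality of circuits and covectors, no tope agrees with $C$ or with $-C$ on $\underline C$. So the polynomial
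$$\prod_{C_e=+}h_e\prod_{C_e=-}(h_e-1)\;-\;\prod_{C_e=+}(h_e-1)\prod_{C_e=-}h_e$$
vanishes on all topes. Its part of highest degree is $\sum_e C_e\,h_{\underline C-e}$. Multiply it by $h_S$, where $|S|+|\underline C|-1=p$, and evaluate on $\gamma\in P_p$. Monomials with fewer than $p$ distinct variables vanish on $\gamma$, so we obtain $\langle x_S\,\delta C,\sigma_p(\gamma)\rangle=0$.

*Surjectivity.* Induct on $|E|$, the cases $p=0$ and $E=\emptyset$ being trivial. Choose $e\in E$, and write $\varphi\in\mathcal A_p(M)$ as $\varphi'+x_e\psi$, with $\varphi'$ and $\psi$ free of $x_e$.

Circuits of $M\setminus e$ are circuits of $M$, so $\varphi'\in\mathcal A_p(M\setminus e)$. By induction and Proposition 3, $\varphi'$ is the symbol of a combination of cubes of $M\setminus e$. Lifting these cubes and subtracting their symbols, we may assume $\varphi=x_e\psi$.

If $e$ is parallel to some $e'\ne e$, then orthogonality to the multiples of the relation $x_e\pm x_{e'}$ forces $\varphi=0$.

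Otherwise $M/e$ is loopless. Each of its signed circuits $C'$ is the restriction of a signed circuit $C$ of $M$. Then $x_e\,\delta C'$ either equals $x_e\,\delta C$ or differs from $\delta C$ by a term free of $x_e$. Hence $\psi\in\mathcal A_{p-1}(M/e)$. By induction $\psi=\sigma_{p-1}(\eta)$ for some $\eta$, and (2) gives $\varphi=\sigma_p(j_e\eta)$. ∎

### Comparison of the maps

For $T\in\mathcal T_{\mathcal F}$, the *prefix chain* of [SY] is $(1-d_1)\cdots(1-d_p)T$, where $d_i$ is the sign change on $D_i$. Up to sign, it is the cube $j_{a_1}\cdots j_{a_p}(T\setminus F_p)$, for any choice of $a_i\in D_i$.

Conversely, every cube is a prefix chain up to sign. Its successive wall-crossings give a chain of covectors $U<U^+<(U^+)^+<\cdots$. Extend this to a maximal chain and take zero sets to obtain $\mathcal F$.

The maps compared in [SY], all over $\mathbb F_2$, are as follows.

- The Viro homomorphism $bv_p:K_p\to H_p(\operatorname{Sal}_M)$ sends $\gamma$ to the class of the top of a $p$-ladder for $\gamma$.
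- The reduction $\overline a_p:\overline P_p\to H_p(\operatorname{Sal}_M)$ of Denham's map [De] sends a cube $\gamma=j_{a_1}\cdots j_{a_p}U$ to the class of $[U,\gamma]$. Here the bracket is extended linearly in its second entry.
- The map $q_p:Q_p\to\mathrm{OS}_p$ sends the generator (1) to $\ell_{g_1}\cdots\ell_{g_p}$.

The comparison is stated in terms of the Björner–Ziegler isomorphism, which we now recall. If $S$ is independent of size $p$, then every sign vector on $S$ is a covector of $M|S$, so $\operatorname{Sal}_{M|S}$ is a $p$-torus. Let $\omega_S\in H^p(\operatorname{Sal}_M)$ be the pullback of its nonzero top class. This is the class called $c^S$ in [SY, §5], where it is written as the pullback of the indicator of one top simplex of the subdivided torus.

By [BZ, Theorem 7.2], the $\omega_S$ indexed by the no-broken-circuit sets of size $p$ form a basis of $H^p(\operatorname{Sal}_M)$. The isomorphism $BZ$ matches this basis with the basis $x_S$ of the degree $p$ part of the Orlik–Solomon algebra. Thus the dual isomorphism $BZ^\vee:H_p(\operatorname{Sal}_M)\to\mathrm{OS}_p$ sends $z$ to the unique element whose $x_S$-coefficient is $\omega_S(z)$ for all such $S$.

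**Theorem B** [SY]. *We have $bv_p=\overline a_p$ and $BZ^\vee\circ bv_p=q_p=\sigma_p$. Each of these maps induces an isomorphism from the $p$-th graded piece of the filtration onto its target.*

*Proof.* Equation (3) says that $q_p=\sigma_p$.

Next, $csc[X,U]=[X,U^-]$, so $(s+csc)[X,U]=[X,j_aU]$. Since $cz=z$, the ladder (4) has top $Nsz=(s+csc)z$. By induction on $p$, a cube $\gamma=j_{a_1}\cdots j_{a_p}U$ therefore has a ladder with top $[U,\gamma]$. Cubes span, so $bv_p=\overline a_p$.

Now let $z$ be the top of any $p$-ladder for any $\gamma\in K_p$, and let $S$ be independent of size $p$. The sum $\Gamma$ of all $2^p$ topes of $M|S$ is a cube. So it has a ladder with top $[0,\Gamma]$, the fundamental cycle of the torus.

The image of $z$ in this torus is $\omega_S(z)\,[0,\Gamma]$. Hence $\gamma|_S+\omega_S(z)\,\Gamma$ has a ladder with top $0$, and it vanishes by Lemma 4. Applying $h_S$ gives
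$$\omega_S(z)=h_S(\gamma).$$
Since $\sigma_p(\gamma)\in\mathrm{OS}_p$, we get $BZ^\vee[z]=\sigma_p(\gamma)$. This also shows that $bv_p$ does not depend on the choice of ladder. The last assertion follows from Proposition 6. ∎

### The integral cosheaf

The cones of the matroid fan correspond to flags of flats $\mathcal F$, not necessarily complete. Each flag has an initial oriented matroid $M_{\mathcal F}=\bigoplus_i(M|F_i)/F_{i-1}$, which is loopless and has ground set $E$.

The integral sign cosheaf $\mathcal S$ assigns $\mathbb Z\mathcal T(M_{\mathcal F})$ to the cone of $\mathcal F$. Its maps come from the inclusions $\mathcal T(M_{\mathcal F'})\subseteq\mathcal T(M_{\mathcal F})$ for $\mathcal F\subseteq\mathcal F'$.

**Theorem C** [SY]. *The groups $P_p(M_{\mathcal F};\mathbb Z)$ form subcosheaves $\mathfrak P_p$ that filter $\mathcal S$ and vanish for $p>\operatorname{rk}M$. The groups $\mathcal A_p(M_{\mathcal F};\mathbb Z)$ form a cosheaf $\mathfrak A_p$ under inclusion. For every $p$ there is an exact sequence of cosheaves*
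$$0\to\mathfrak P_{p+1}\to\mathfrak P_p\xrightarrow{\ \sigma_p\ }\mathfrak A_p\to0.$$

*Proof.* The formula for $\Phi$ involves only sign vectors and does not depend on the oriented matroid. So an inclusion of tope sets preserves $P_p$ and commutes with $\sigma_p$. Proposition 6 then gives both the inclusions among the groups $\mathcal A_p$ and exactness on each cone. For $p>\operatorname{rk}M=\operatorname{rk}M_{\mathcal F}$ there are no $p$-cubes, so $\mathfrak P_p=0$. ∎

By (2), $\sigma_p$ sends the prefix chain $(1-d_1)\cdots(1-d_p)T$ to $\prod_{i=1}^p\sum_{e\in D_i}T_e\,x_e$. It is therefore the map denoted $\tilde a_p$ in [SY].
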